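# Feedback Capacity Regions of Two-User Gaussian MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user Gaussian multiple-access and broadcast channels with several antennas and noiseless output feedback. First, we show that two separate encoders can sustain a prescribed joint input covariance if observing the output lowers none of its canonical correlations. The code solves a Riccati equation whose slack carries new information. We then determine the entire feedback capacity region in four cases. The multiple-access channel is solved at every power when one user has a single antenna. The broadcast channel with two single-antenna receivers is solved for $P\ge(1/\sigma_1+1/\sigma_2)^2$, where $\sigma_1,\sigma_2$ are the singular values of the channel matrix. Both channels are also solved above a finite power for almost every channel matrix, provided the central node has at least as many antennas as the two users together. In each case the region is given by a convex program and is achieved by linear feedback.

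**Keywords:** Gaussian channel, feedback, capacity region, MIMO, convex optimization.

## I. Introduction

### A. Background and Previous Work

Let $H_1\in\mathbb R^{r\times m_1}$ and $H_2\in\mathbb R^{r\times m_2}$, and put $H=[H_1\ H_2]$ and $m=m_1+m_2$. In the multiple-access channel (MAC), the receiver observes
$$y_t=H_1x_{1,t}+H_2x_{2,t}+z_t. \tag{1}$$
The input $x_{k,t}$ is a function of the message $W_k$ and the past outputs $y^{t-1}$. In the broadcast channel (BC), receiver $k$ wants $W_k$ and observes
$$y_{k,t}=H_k^\top x_t+z_{k,t}. \tag{2}$$
Here $x_t$ is a function of both messages and of the past outputs of both receivers.

All noise coordinates are independent $\mathcal N(0,1)$ variables, and the messages are independent and uniform. Power constraints apply to the expected block average. The capacity regions $\mathcal C_{\rm MAC}$ and $\mathcal C_{\rm BC}$ are the closures of the sets of rate pairs achievable with vanishing average error probability. A code is *linear* if each input is an arbitrary function of the messages known to its encoder plus a fixed linear function of the past outputs.

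For a single user, Gaussian feedback capacity is well understood [1], [2]. Gattami [3] made it computable for noise of finite order. He took second moments, rather than feedback gains, as the unknowns and relaxed the Riccati equation of the Kalman filter to a linear matrix inequality (LMI). His input is a linear function of the estimation error plus white noise, whose variance is a Schur complement. Sabag, Kostina and Hassibi [4] extended this approach to MIMO channels. Fay and Sabag [5] showed that for scalar channels with rational noise spectrum the white part vanishes at the optimum.

For two users, Ozarow [6] found $\mathcal C_{\rm MAC}$ when $r=m_1=m_2=1$. Jafar and Goldsmith [7] found it when $r=1$ and when $m_1=m_2=1$. The general MIMO case is listed as open in [8]. The sum capacity for many symmetric single-antenna users was found in [9].

Less is known about the BC. Feedback does not enlarge the region of a physically degraded channel [10], [11]. Ozarow and Leung [12] obtained an outer bound by giving one receiver both outputs, and the high-power asymptote of the scalar sum capacity is known [13]. Belhadj Amor, Steinberg and Wigger [8] showed that linear codes achieve the same region on (1) and (2) under a total power constraint. Together with [7], this gives the best linear codes for single-antenna receivers. It does not say whether other codes do better.

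We apply the method of [3] to two separate encoders. The joint input covariance is again the unknown, and the slack in the Riccati equation is again filled with white noise. Two things change. The feedback gain must be block diagonal, and the slack must be assigned to one user only. Eliminating the gain under these restrictions leaves a comparison of canonical correlations.

### B. Contributions

For an $m\times m$ matrix $Q\succeq0$, partitioned according to $(m_1,m_2)$, let $Q_{1|2}$ and $Q_{2|1}$ be its Schur complements. Define$$f(Q)=\tfrac12\log\det(I+HQH^\top),$$
$$f_1(Q)=\tfrac12\log\det(I+H_1Q_{1|2}H_1^\top),\qquad f_2(Q)=\tfrac12\log\det(I+H_2Q_{2|1}H_2^\top).$$
Let $\mathcal Q$ be either the set $\{\operatorname{tr}Q_{11}\le P_1,\ \operatorname{tr}Q_{22}\le P_2\}$ of individual constraints or the set $\{\operatorname{tr}Q\le P\}$ of a total constraint. Let $\mathcal R$ consist of the nonnegative pairs that satisfy
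$$R_1\le f_1(Q),\qquad R_2\le f_2(Q),\qquad R_1+R_2\le f(Q) \tag{3}$$
for some $Q\in\mathcal Q$. We prove the following.

1. If $m_2=1$, then $\mathcal C_{\rm MAC}=\mathcal R$ for all $r$, $m_1$ and all powers (Theorem 2).
2. If $r\ge m$, then $\mathcal C_{\rm MAC}=\mathcal R$ above a finite power, for almost every $H$ (Theorem 3).
3. If $m_1=m_2=1$, then $\mathcal C_{\rm BC}=\mathcal R$ for $P\ge(1/\sigma_1+1/\sigma_2)^2$ (Theorem 4).
4. If $r\ge m$, then $\mathcal C_{\rm BC}=\mathcal R$ above a finite power, for almost every $H$ (Theorem 5).

Each statement is an exact equality of whole regions, including the parts where one rate is small. To our knowledge these regions have not been published before, apart from the cases of item 1 covered by [6], [7]. In item 3, achievability also follows from [7], [8]; the new part is that no code does better.

We do not solve every MIMO channel. Section VII lists the cases that remain open.

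### C. Paper Outline

Section II collects notation and known results. Section III constructs the code. Sections IV and V treat the MAC and the BC, and Section VI gives an example. Most proofs are in the appendix.

## II. Preliminaries

### A. Notation

| Symbol | Meaning |
|---|---|
| $\log$ | logarithm to base 2 |
| $A\oplus B$ | block diagonal matrix |
| $A^\dagger$ | Moore–Penrose inverse |
| $A_+$ | positive part of a symmetric matrix |
| $\sigma_j(A)$ | $j$th largest singular value |
| $J$, $N$ | $H^\top H$, and its inverse when it exists |
| $Q_{1\vert2}$ | $Q_{11}-Q_{12}Q_{22}^\dagger Q_{21}$ |

The matrix $Q_{1|2}$ is the largest $S$ for which $Q\succeq S\oplus0$. Hence $f_1$ and $f_2$ are concave and upper semicontinuous. Moreover, (3) is equivalent to the convex constraints
$$Q\succeq S_1\oplus0,\qquad Q\succeq0\oplus S_2,\qquad S_1,S_2\succeq0,$$
$$2R_k\le\log\det(I+H_kS_kH_k^\top),\qquad R_1+R_2\le f(Q).$$

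### B. Canonical Correlations

The canonical correlations of $Q$ are
$$\rho_j(Q)=\sigma_j\big((Q_{11}^\dagger)^{1/2}Q_{12}(Q_{22}^\dagger)^{1/2}\big),\qquad j\le\min(m_1,m_2).$$

**Proposition 1.** *Let $(x_1,x_2)\sim\mathcal N(0,Q)$.*

*(a) One can write $x_k=F_k\xi_k$, where $F_k$ is injective, $\xi_k\sim\mathcal N(0,I)$, and $\mathbf E\,\xi_1\xi_2^\top$ is rectangular diagonal with entries $\rho_j(Q)$.*

*(b) If $\rho_1(Q)<1$, then $I(x_1;x_2)=-\frac12\sum_j\log(1-\rho_j(Q)^2)$.*

*(c) If $Q\succ0$, then $\rho_j(Q^{-1})=\rho_j(Q)$.*

*Proof.* Part (a) is a singular value decomposition [14]. Parts (b) and (c) follow by computing in these coordinates. ∎

### C. Outer Bounds and Duality

**Proposition 2.** $\mathcal C_{\rm MAC}\subseteq\mathcal R$.

*Proof.* Apply the cut-set bound [15], the Gaussian maximum entropy property, and the concavity of $f,f_1,f_2$. ∎

**Proposition 3** ([8])**.** *Under the same total power constraint, linear codes achieve the same region on (1) and on (2).*

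The next statement is the Ozarow–Leung bound [12], written in the variables of the MAC.

**Proposition 4.** *Let $(R_1,R_2)\in\mathcal C_{\rm BC}$. For each $k\in\{1,2\}$ there is a $Q\succeq0$, possibly depending on $k$, with*
$$\operatorname{tr}Q\le P,\qquad R_k\le f_k(Q),\qquad R_1+R_2\le f(Q).$$

*Proof.* See Appendix A.

## III. Feedback Codes from a Riccati Equation with Slack

**Problem 1.** Find $\mathcal C_{\rm MAC}$ and $\mathcal C_{\rm BC}$.

Suppose that $x=(x_1,x_2)\sim\mathcal N(0,Q)$ is sent over (1). The estimation error $x-\Gamma y$ has covariance $\Sigma$, where
$$\Gamma=QH^\top(I+HQH^\top)^{-1},\qquad\Sigma=\Sigma(Q)=Q-\Gamma HQ.$$
We also have $\Sigma=Q^{1/2}(I+Q^{1/2}JQ^{1/2})^{-1}Q^{1/2}$, so $\Sigma_{kk}$ and $Q_{kk}$ have the same range. Through feedback, user $k$ learns block $k$ of the error.

**Definition 1.** $Q$ is *sustainable* if $\rho_1(Q)<1$ and $\rho_j(Q)\le\rho_j(\Sigma(Q))$ for every $j$.

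By the chain rule and Proposition 1(b), whenever $\rho_1(Q)<1$,
$$f_1+f_2-f=I(x_1;x_2|y)-I(x_1;x_2)=\frac12\sum_j\log\frac{1-\rho_j(Q)^2}{1-\rho_j(\Sigma)^2}. \tag{4}$$
Nonnegativity of (4) is the dependence balance condition of Hekstra and Willems [16]. Sustainability asks for this condition term by term. The two coincide when $\min(m_1,m_2)=1$.

**Lemma 1.** *If $Q$ is sustainable, there are matrices $A_1$, $A_2$ and $V\succeq0$ such that, with $A=A_1\oplus A_2$,*
$$Q=A\big(Q-QH^\top(I+HQH^\top)^{-1}HQ\big)A^\top+V\oplus0. \tag{5}$$
*The matrix $A_2$ is one-to-one on the range of $Q_{22}$.*

*Proof.* See Appendix B.

In the resulting code, user 2 keeps refining its initial input in the manner of Schalkwijk and Kailath [17]. User 1 sends a linear function of its error plus new white symbols of covariance $V$. Since user 2 adds nothing new, its current input summarizes all that it knows about the input of user 1. This is why the code meets the bounds on $R_1$ and $R_1+R_2$ at the same time.

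**Theorem 1.** *If $Q$ is sustainable, every pair satisfying (3) is achieved on the MAC by linear codes with powers $\operatorname{tr}Q_{11}$ and $\operatorname{tr}Q_{22}$.*

*Proof.* See Appendix C.

It is enough to check sustainability at the optimizers of the convex programs
$$\max_{Q\in\mathcal Q}\ (1-\mu)f_k(Q)+\mu f(Q),\qquad k\in\{1,2\},\quad 0<\mu\le1. \tag{6}$$

**Lemma 2.** *Suppose that each program (6) has a sustainable maximizer. Then $\mathcal C_{\rm MAC}=\mathcal R$. If $\mathcal Q$ is the total power constraint, then also $\mathcal C_{\rm BC}=\mathcal R$. Linear codes achieve these regions.*

*Proof.* See Appendix D.

## IV. The Multiple-Access Channel

**Theorem 2.** *Let $m_2=1$. For all $H_1,H_2$ and all individual or total power constraints, $\mathcal C_{\rm MAC}=\mathcal R$, and linear codes achieve it.*

*Proof.* See Appendix E.

**Remark 1.** Theorem 2 also covers every $H_2$ of rank one, since only the component of $x_2$ in its row space matters. With Proposition 3, it gives the region of linear codes for the BC, at every power, when one receiver has a single antenna.

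**Theorem 3.** *Suppose that $J\succ0$ and $\operatorname{rank}J_{12}=\min(m_1,m_2)$. Fix $p_1,p_2>0$ and let $P_k=p_kP$. There is a finite $P_0$ such that $\mathcal C_{\rm MAC}=\mathcal R$ for all $P\ge P_0$.*

*Proof.* See Appendix F.

When $r\ge m$, these hypotheses hold for almost every $H$.

## V. The Broadcast Channel

In this section $\mathcal Q=\{Q\succeq0:\operatorname{tr}Q\le P\}$ and $J\succ0$. The function $f$ then has a unique maximizer, the water-filling matrix $Q^*=(\nu I-N)_+$. The value $f(Q^*)$ is the capacity when the two receivers cooperate fully.

Under a total constraint, one user may receive very little power even when $P$ is large. We therefore need the form of the maximizers of (6).

**Lemma 3.** *Let $Q$ maximize (6) for $k=1$, and put $S=Q_{1|2}$. Then $f_1(Q)\ge f_1(Q^*)$, $\operatorname{tr}Q=P$, and*
$$Q-S\oplus0=(\omega I-N-S\oplus0)_+$$
*for some real $\omega$. This matrix has rank at most $m_2$.*

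*Proof.* See Appendix G.

**Theorem 4.** *Let $m_1=m_2=1$, and let $\sigma_1\ge\sigma_2>0$ be the singular values of $H$. If*
$$P\ge\Big(\frac1{\sigma_1}+\frac1{\sigma_2}\Big)^2, \tag{7}$$
*then $\mathcal C_{\rm BC}=\mathcal R$, and linear codes achieve it. If $J_{12}\ne0$, then (7) is also necessary and sufficient for the sum capacity to equal $f(Q^*)$.*

*Proof.* See Appendix H.

For receivers with several antennas we need a nondegeneracy condition. We call $H$ *regular* if $J\succ0$ and both statements below hold, together with their counterparts for the exchanged indices.

- The eigenvalues of $N_{22}$ are simple.
- $J_{12}$ is one-to-one on the span of the eigenvectors of $N_{22}$ for its $\min(m_1,m_2)$ smallest eigenvalues.

**Theorem 5.** *If $H$ is regular, there is a finite $P_0$ such that $\mathcal C_{\rm BC}=\mathcal R$ for all $P\ge P_0$, and linear codes achieve it. When $r\ge m$, almost every $H$ is regular.*

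*Proof.* See Appendix I.

## VI. Example

Consider the BC with two single-antenna receivers and
$$J=\begin{pmatrix}1&0.6\\0.6&1\end{pmatrix}.$$
Condition (7) reads $P\ge5.625$.

Let $\Lambda(q)$ be the smaller eigenvalue of $N+q\oplus0$, and let $q^*=Q^*_{1|2}$. By Appendix H, $\mathcal C_{\rm BC}$ is the convex hull of the origin, the curve
$$R_1=\tfrac12\log(1+q),\qquad R_2=\tfrac12\log\Big(1+\frac{P-q}{\Lambda(q)}\Big),\qquad q^*\le q\le P,$$
and the mirror image of this curve.

At $P=5.625$, both $Q^*$ and $\Sigma(Q^*)$ have canonical correlation $1/3$, so the Riccati equation has no slack. The two curves meet at $R_1=R_2=\frac12\log3.5$. The sum capacity is $1.807$ bits, against $1.773$ bits without feedback.

At $P=10$, the two correlations are $0.188$ and $0.465$, and the slack is positive. The curves are now joined by a segment from $(1.271,1.121)$ to $(1.121,1.271)$.

## VII. Conclusion

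Taking the joint input covariance as the unknown, and spending the slack of the Riccati equation on new information, reduces the design of two-user feedback codes to a comparison of canonical correlations. This gave the capacity region of the MAC with one single-antenna user at every power. It also gave the regions of the MAC and the BC above a finite power when $r\ge m_1+m_2$.

Our results leave the MAC open when both channel matrices have rank at least two and either the power is low or $r<m_1+m_2$. They leave the BC open below the thresholds of Theorems 4 and 5, and when $r<m_1+m_2$. We do not claim that $\mathcal R$ is the capacity region in those cases.

## Appendix

### A. Proof of Proposition 4

Take $k=1$. Write $y=(y_1,y_2)$ and $U_t=(W_1,y^{t-1})$. As in [10], Fano's inequality gives
$$nR_1\le\sum_tI(U_t;y_{1,t})+o(n),$$
$$nR_2\le I(W_2;y^n|W_1)+o(n)\le\sum_tI(x_t;y_t|U_t)+o(n).$$
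Absorb a uniform time index into $U$. Up to vanishing terms, $R_1\le I(U;y_1)$ and $R_2\le I(x;y|U)$, where $U-x-y$ is a Markov chain and $\mathbf E|x|^2\le P$. Superposition coding achieves such rates without feedback on the BC whose receivers observe $y_1$ and $y$.

By [18], [19], the capacity region of a Gaussian MIMO BC without feedback equals that of the MAC with transposed matrices and the same total power. Here those matrices are $H_1$ and $H$. Hence there are $S,Q'\succeq0$ with $\operatorname{tr}S+\operatorname{tr}Q'\le P$ and
$$2R_1\le\log\det(I+H_1SH_1^\top),$$
$$2(R_1+R_2)\le\log\det(I+H_1SH_1^\top+HQ'H^\top).$$
The set of such pairs is closed, so the vanishing terms may be dropped. Put $Q=S\oplus0+Q'$ and note that $Q_{1|2}\succeq S$. ∎

### B. Proof of Lemma 1

Let $F_k$ and $G_k$ be the matrices given by Proposition 1(a) for $Q$ and $\Sigma$, respectively. They have the same size because $Q_{kk}$ and $\Sigma_{kk}$ have the same rank.

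Let $D$ be diagonal, with $D_{jj}=\rho_j(Q)/\rho_j(\Sigma)$ when $\rho_j(\Sigma)$ is defined and positive, and $D_{jj}=0$ otherwise. Then $0\preceq D\preceq I$. Set
$$A_1=F_1DG_1^\dagger,\qquad A_2=F_2G_2^\dagger,\qquad V=F_1(I-D^2)F_1^\top.$$
Substitution gives
$$A_1\Sigma_{11}A_1^\top+V=Q_{11},\qquad A_1\Sigma_{12}A_2^\top=Q_{12},\qquad A_2\Sigma_{22}A_2^\top=Q_{22}.$$
Finally, $A_2$ is one-to-one on the range of $G_2$, which is the range of $Q_{22}$. ∎

### C. Proof of Theorem 1

By (4), $f_1+f_2\ge f$. By symmetry and time sharing, it suffices to achieve the corner $(f_1,f-f_1)$.

*The recursion.* Let $\Gamma_1,\Gamma_2$ be the block rows of $\Gamma$, and let $v_t$ be i.i.d. $\mathcal N(0,V)$. During $\ell$ channel uses, set
$$x_{1,t+1}=A_1(x_{1,t}-\Gamma_1y_t)+v_{t+1},\qquad x_{2,t+1}=A_2(x_{2,t}-\Gamma_2y_t).$$
To start the recursion, let $\epsilon=1-\rho_1(Q)>0$, so that $Q\succeq\epsilon(Q_{11}\oplus Q_{22})$. Put $x_{k,1}=g_k+e_k$, where
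$$e_k\sim\mathcal N(0,\epsilon Q_{kk}),\qquad g=(g_1,g_2)\sim\mathcal N\big(0,Q-\epsilon(Q_{11}\oplus Q_{22})\big).$$
The variables $e_1,e_2,g$, the $v_t$ and the noises are all independent. The vector $g$ serves only the analysis and is removed below.

Since $g$ lies in a subspace on which $(e_1,e_2)$ is nondegenerate, the number $\kappa=I(g;x_{1,1},x_{2,1})$ is finite. It does not depend on $\ell$.

*Entropies.* By induction and (5), $(x_{1,t},x_{2,t})$ is $\mathcal N(0,Q)$ and independent of $y^{t-1}$. Therefore
$$h(y^\ell)-h(z^\ell)=\ell f. \tag{8}$$
The vector $x_{2,t}-\Gamma_2y_t$ lies in the range of $Q_{22}$, where $A_2$ is one-to-one. Thus, given $y^{t-1}$, the vectors $x_{2,1}$ and $x_{2,t}$ determine each other. It follows that
$$h(y^\ell|x_{2,1})-h(z^\ell)=\sum_t\big[h(y_t|x_{2,t})-h(z_t)\big]=\ell f_1. \tag{9}$$

*Rates.* Let $s_1=(e_1,v_2,\dots,v_\ell)$ and $s_2=e_2$. The vector $g$ affects $y^\ell$ only through the first inputs. So $I(g;y^\ell)$ and $I(g;y^\ell|x_{2,1})$ are both at most $\kappa$. Also, $h(y^\ell|s_1,s_2,g)=h(z^\ell)$. By (8) and (9),
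$$I(s_2;y^\ell|g)\ge I(x_{2,1};y^\ell)-I(g;y^\ell)\ge\ell(f-f_1)-\kappa,$$
$$I(s_1;y^\ell|s_2,g)=h(y^\ell|x_{2,1},g)-h(z^\ell)\ge\ell f_1-\kappa.$$

*The code.* All signals are linear in the independent centered variables $g,s_1,s_2,z^\ell$. Setting $g=0$ therefore leaves the two conditional mutual informations unchanged and does not increase either power. With $g=0$, the input $x_{k,t}$ is a linear function of $s_k$ and $y^{t-1}$, so user $k$ can compute it.

One run of the recursion is now one use of a memoryless Gaussian vector MAC with inputs $s_1,s_2$. Use Gaussian random codebooks over many runs, and decode user 2 first. This achieves all rates below
$$(f_1-\kappa/\ell,\ f-f_1-\kappa/\ell).$$
By the law of large numbers, the codebooks can also be chosen so that the power of user $k$ exceeds $\operatorname{tr}Q_{kk}$ by an arbitrarily small amount. A short silent period removes this excess. The code is linear, and letting $\ell\to\infty$ completes the proof. ∎

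### D. Proof of Lemma 2

Let $\mathcal L$ be the region of linear codes on the MAC. It is compact, it is convex by time sharing, and it is preserved when a rate is lowered.

Let $\varphi_k(\mu)$ be the value of (6). By Theorem 1, $\mathcal L$ contains a point at which
$$(1-\mu)R_k+\mu(R_1+R_2)$$
equals $\varphi_k(\mu)$. This expression is at most $\varphi_k(\mu)$ on $\mathcal R$ by definition. Under the total constraint, the same bound holds on $\mathcal C_{\rm BC}$ by Proposition 4.

Up to scale, these expressions are all the linear functionals with positive coefficients. Hence $\mathcal R\subseteq\mathcal L$ and, under the total constraint, $\mathcal C_{\rm BC}\subseteq\mathcal L$. Conversely, $\mathcal L\subseteq\mathcal C_{\rm MAC}\subseteq\mathcal R$ by Proposition 2, and $\mathcal L\subseteq\mathcal C_{\rm BC}$ by Proposition 3. ∎

### E. Proof of Theorem 2

By Proposition 2, we only need to achieve (3) for each $Q\in\mathcal Q$. If $\rho_1(Q)=1$, then $Q_{2|1}=0$. In that case $R_2=0$, and a single-user code suffices.

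Now let $\rho_1(Q)<1$. There is only one canonical correlation. If $f_1+f_2\ge f$ at $Q$, then $Q$ is sustainable by (4), and Theorem 1 applies.

Otherwise we reduce the correlation, as in [6]. Let $Q^s$ be $Q$ with its off-diagonal blocks multiplied by $s\in[0,1]$. It has the same powers as $Q$, and $f_k(Q^s)\ge f_k(Q)$. The function $(f_1+f_2-f)(Q^s)$ is continuous in $s$. It is negative at $s=1$ and, by (4), nonnegative at $s=0$. Choose $s$ at which it vanishes. Then $Q^s$ is sustainable, and Theorem 1 achieves $(f_1(Q^s),f_2(Q^s))$. This pair dominates every pair satisfying (3) for $Q$. ∎

### F. Proof of Theorem 3

By symmetry, take $k=1$ in (6). Let $Q^0=S^0\oplus(P_2/m_2)I$, where $S^0$ is the single-user water-filling covariance of user 1. Then $Q^0$ maximizes $f_1$ over $\mathcal Q$. Since $\mu>0$, every maximizer $Q$ of (6) satisfies $f(Q)\ge f(Q^0)$. Equivalently,
$$\det\big((N+Q)/P\big)\ge\det\big((N+Q^0)/P\big). \tag{10}$$

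As $P\to\infty$, $Q^0/P$ tends to $D=(p_1/m_1)I\oplus(p_2/m_2)I$. By the Hadamard and arithmetic–geometric mean inequalities, $D$ is the unique maximizer of the determinant among positive semidefinite matrices whose diagonal blocks have traces at most $p_1$ and $p_2$. Inequality (10) does not involve $\mu$, so $Q/P\to D$ uniformly in $\mu$.

Consequently $\rho_1(Q)\to0$ and $\Sigma=(Q^{-1}+J)^{-1}\to N$, both uniformly in $\mu$. By Proposition 1(c), $\rho_j(\Sigma)\to\rho_j(J)$. These limits are positive for all $j\le\min(m_1,m_2)$, by the rank assumption. Thus every maximizer is sustainable for large $P$, and Lemma 2 applies. ∎

### G. Proof of Lemma 3

If $\mu=1$, then $Q=Q^*$. If $\mu<1$, optimality and $f(Q)\le f(Q^*)$ give $f_1(Q)\ge f_1(Q^*)$.

Every $Q'\succeq0$ with $\operatorname{tr}Q'\le P-\operatorname{tr}S$ gives a feasible matrix $S\oplus0+Q'$, at which $f_1$ is at least $f_1(Q)$. Hence $Q-S\oplus0$ maximizes $\log\det(N+S\oplus0+Q')$ over all such $Q'$. The unique maximizer is the stated water-filling matrix, and it uses all the available power.

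The Schur complement of $Q_{22}$ in $Q-S\oplus0$ is zero. So the rank of this matrix equals that of $Q_{22}$, which is at most $m_2$. ∎

### H. Proof of Theorem 4

Write
$$J=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad\Delta=ab-c^2.$$
The eigenvalues of $N$ are $n_1=\sigma_2^{-2}$ and $n_2=\sigma_1^{-2}$, with $n_1\ge n_2$. If $c=0$, Lemma 3 shows that every maximizer of (6) is diagonal and hence sustainable. Assume from now on that $c\ne0$.

*Step 1: $f_1+f_2\ge f$ holds at $Q^*$ if and only if (7) holds.*

If $\nu\le n_1$, then $P\le n_1-n_2$ and (7) fails. In this case $Q^*$ has rank one and both diagonal entries are positive, so $f_1=f_2=0<f$.

If $\nu>n_1$, then $Q^*=\nu I-N\succ0$ and $P=2\nu-n_1-n_2$. With $\delta=\det Q^*$, we have
$$Q^*_{12}=c/\Delta,\qquad\Delta\delta-1=\Delta\nu(\nu-n_1-n_2),\qquad\det(I+JQ^*)=\Delta\nu^2.$$
A positive definite $2\times2$ matrix $M$ with correlation $\rho$ satisfies $\rho^2/(1-\rho^2)=M_{12}^2/\det M$. For $M=Q^*$ and $M=\Sigma^{-1}=(Q^*)^{-1}+J$, this ratio equals
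$$\frac{c^2}{\Delta^2\delta}\qquad\text{and}\qquad\frac{c^2}{\Delta^2\delta}\cdot\frac{(\Delta\delta-1)^2}{\Delta\nu^2},$$
respectively. By (4) and Proposition 1(c), $f_1+f_2\ge f$ is therefore equivalent to
$$|\nu-n_1-n_2|\ge\Delta^{-1/2}=\sqrt{n_1n_2}.$$
Since $\nu>n_1\ge n_1+n_2-\sqrt{n_1n_2}$, this means $\nu\ge n_1+n_2+\sqrt{n_1n_2}$. That is $P\ge(\sqrt{n_1}+\sqrt{n_2})^2$, which is (7).

*Step 2: under (7), every maximizer of (6) is sustainable.*

By symmetry, take $k=1$. Let $\Lambda(q)$ be the smaller eigenvalue of $N+q\oplus0$. Its unit eigenvector is
$$u=\frac{(L,1)^\top}{\sqrt{1+L^2}},\qquad L=L(q)=\frac{-N_{12}}{N_{11}+q-\Lambda(q)}.$$
By Lemma 3, each maximizer has the form
$$Q(q)=q\oplus0+(P-q)uu^\top,\qquad q^*\le q\le P,$$
where $q^*=Q^*_{1|2}>0$ and $Q(q^*)=Q^*$.

The matrix $Q(P)$ is diagonal and hence sustainable. For $q<P$ we have $Q(q)\succ0$, and direct computation gives
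$$f_1=\tfrac12\log(1+aq),\qquad f-f_1=\tfrac12\log\Big(1+\frac{P-q}{\Lambda}\Big),$$
$$Q(q)_{2|1}=\frac{q(P-q)}{q+L^2P}.$$
By (4), $Q(q)$ is sustainable if and only if $f_2\ge f-f_1$, that is,
$$\big(b\Lambda(q)-1\big)\,q\ge L(q)^2P. \tag{11}$$

Step 1 shows that (11) holds at $q^*$. In particular, $b\Lambda(q^*)>1$. By Weyl's inequalities, both $\Lambda(q)$ and $q-\Lambda(q)$ are nondecreasing. The denominator of $L$ is positive, so $L^2$ is nonincreasing. Hence (11) holds for all $q\ge q^*$.

Lemma 2 now gives $\mathcal C_{\rm BC}=\mathcal R$. In particular, the sum capacity is $f(Q^*)$. The corners $(f_1,f-f_1)$ of the matrices $Q(q)$ are all achievable and include a maximizer of every weighted sum that favors user 1. This gives the description used in Section VI.

*Step 3: necessity.*

Suppose that a pair in $\mathcal C_{\rm BC}$ has $R_1+R_2=f(Q^*)$. Since $Q^*$ is the unique maximizer of $f$, both matrices in Proposition 4 equal $Q^*$. Thus
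$$f(Q^*)=R_1+R_2\le f_1(Q^*)+f_2(Q^*),$$
and Step 1 gives (7). ∎

### I. Proof of Theorem 5

By Lemma 2 and symmetry, it suffices to show that, for large $P$, every maximizer $Q$ of (6) with $k=1$ is sustainable. Below, $\alpha$ and $\beta$ are positive constants that depend only on $H$ and may change from line to line. All limits are uniform in $\mu$.

*Step 1: $S=Q_{1|2}$ is large.*

As $P\to\infty$, $Q^*/P\to I/m$. Lemma 3 then gives
$$\det(J_{11}^{-1}+S)\ge\det(J_{11}^{-1}+Q^*_{1|2})\ge\alpha P^{m_1}.$$
Since $S\preceq PI$, it follows that $S\succeq\alpha PI$ for large $P$. In particular, $\rho_1(Q)<1$.

*Step 2: the eigenvectors.*

Let $\lambda_1\le\dots\le\lambda_{m_2}$ be the $m_2$ smallest eigenvalues of $N+S\oplus0$, with orthonormal eigenvectors $u_j=(u_j',u_j'')$. By the Courant–Fischer theorem, $\lambda_j\le\|N\|$. The eigenvalue equations read
$$(N_{11}+S-\lambda_jI)u_j'=-N_{12}u_j'',\qquad(N_{22}-\lambda_jI)u_j''=-N_{21}u_j'.$$
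The first gives $|u_j'|\le\beta/P$. By the second, every limit point of $(u_1'',\dots,u_{m_2}'')$ is an orthonormal eigenbasis of $N_{22}$, ordered by increasing eigenvalue. These eigenvalues are simple. So, after a choice of signs, $u_j''$ converges to the $j$th eigenvector $w_j$ of $N_{22}$.

By Lemma 3,
$$Q-S\oplus0=\sum_{j\le d}\tau_ju_ju_j^\top,\qquad P\ge\tau_1\ge\dots\ge\tau_d>0,\qquad d\le m_2.$$
If $d=0$, then $Q$ is block diagonal and sustainable. Otherwise, let $T=\operatorname{diag}(\tau_j)$, and let $U'$ and $U''$ have the columns $u_j'$ and $u_j''$ for $j\le d$. We may write
$$x_1=U'\theta+e,\qquad x_2=U''\theta,$$
with independent $\theta\sim\mathcal N(0,T)$ and $e\sim\mathcal N(0,S)$. For large $P$ the matrix $U''$ is injective. We may therefore replace $x_2$ by $\theta$ when computing canonical correlations, both before and after observing $y$. Only the indices $j\le\min(m_1,d)$ can contribute.

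*Step 3: correlations before the observation.*

Since $Q_{11}\succeq S\succeq\alpha PI$ and $\|U'\|\le\beta/P$,
$$\rho_j(Q)=\sigma_j\big(Q_{11}^{-1/2}U'T^{1/2}\big)\le\beta P^{-3/2}\sqrt{\tau_j}. \tag{12}$$

*Step 4: correlations after the observation.*

The inverse covariance $\Pi$ of $(x_1,\theta)$ given $y$ has blocks
$$\Pi_{11}=S^{-1}+J_{11},\qquad\Pi_{12}=J_{12}U''-S^{-1}U',$$
$$\Pi_{22}=T^{-1}+U'^\top S^{-1}U'+U''^\top J_{22}U''.$$
Thus $\Pi_{11}\preceq\beta I$. Since $T\preceq PI$, also $\Pi_{22}\preceq\beta P\,T^{-1}$. Proposition 1(c) gives
$$\rho_j(\Sigma)=\sigma_j\big(\Pi_{11}^{-1/2}\Pi_{12}\Pi_{22}^{-1/2}\big)\ge\alpha P^{-1/2}\sigma_j\big(\Pi_{12}T^{1/2}\big).$$
The first $j$ columns of $\Pi_{12}$ converge to $J_{12}w_1,\dots,J_{12}w_j$, which are linearly independent by regularity. Restricting to these columns gives $\sigma_j(\Pi_{12}T^{1/2})\ge\alpha\sqrt{\tau_j}$. Hence
$$\rho_j(\Sigma)\ge\alpha P^{-1/2}\sqrt{\tau_j}. \tag{13}$$
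The factor $\sqrt{\tau_j}$ is common to (12) and (13). So $Q$ is sustainable for all $P$ above a bound that does not depend on $\mu$, however small the $\tau_j$ are.

*Step 5: almost every $H$ is regular.*

The map $J\mapsto(J_{11},J_{12},N_{22})$ is a diffeomorphism from the positive definite matrices onto the triples with $J_{11}\succ0$, $N_{22}\succ0$ and $J_{12}$ arbitrary. Almost every $N_{22}$ has simple eigenvalues. For each such $N_{22}$, almost every $J_{12}$ is one-to-one on the prescribed subspace, whose dimension is at most $m_1$. The same holds with the indices exchanged.

The exceptional matrices $J$ therefore form a null set. When $r\ge m$ and $H$ has i.i.d. Gaussian entries, $H^\top H$ has a Wishart density [14]. So the exceptional matrices $H$ also form a null set. ∎
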